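\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\nc}{\newcommand}
\nc{\ep}{\varepsilon} \nc{\la}{\lambda} \nc{\si}{\sigma} \nc{\al}{\alpha} \nc{\dl}{\delta}
\nc{\om}{\omega} \nc{\iy}{\infty} \nc{\pa}{\partial} \nc{\ii}{{\rm i}}
\nc{\tr}{{\rm tr}\,} \nc{\Ai}{{\rm Ai}} \nc{\E}{{\rm E}} \nc{\re}{{\rm Re}\,}
\nc{\Cov}{{\rm Cov}} \nc{\Z}{\mathbb Z} \nc{\R}{\mathbb R} \nc{\Q}{\mathbb Q}
\nc{\hd}[1]{\par\medskip\noindent{\bf #1}.}
\nc{\gap}{\par\medskip}
\begin{document}

\begin{center}{\bf Asymptotic Expansion of Moments for Random Young Tableaux\\
and a Random Growth Model}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract} The joint moments of the scaled lengths of the first $k$ rows of a random
Young tableau with $N$ boxes are known to converge. We show that they have complete
asymptotic expansions in powers of $N^{-1/3}$, and we compute the first correction. For the
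first row such expansions were found by Bornemann under two unproved hypotheses. We also
prove his conjecture on the form of the terms. The method gives complete expansions for
oriented digital boiling as well.
\end{abstract}

The work of Baik, Deift and Johansson \cite{BDJ}, and its extension to several rows in
\cite{O,BOO,J}, showed that if $\la_1\ge\la_2\ge\cdots$ are the row lengths of a
Plancherel distributed Young diagram with $N$ boxes then the variables
\[\xi_j=\frac{\la_j-j+\frac12-2\sqrt N}{N^{1/6}}\]
converge jointly in distribution to the points $a_1>a_2>\cdots$ of the determinantal process
with the Airy kernel
\[A(x,x')=\int_0^\iy\Ai(x+\tau)\,\Ai(x'+\tau)\,d\tau
=\frac{\Ai(x)\Ai'(x')-\Ai'(x)\Ai(x')}{x-x'}.\]
(The shift by $j-\frac12$ has no effect on the limit, but it will matter here.) Baik, Deift
and Rains \cite{BDR} proved that the joint moments converge too. Widom \cite{W} obtained the
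necessary tail estimate much more simply from the inequality
\begin{equation}\det(I-B)\le e^{-\tr B}\qquad(0\le B\le I),\label{W}\end{equation}
and proved convergence of moments for a growth model by the same idea. Neither paper gives a
rate of convergence.

Later work on corrections has concerned the first row. When $N$ is replaced by a Poisson
variable, Baik and Jenkins \cite{BJ} found the first correction to the distribution function
of $\la_1$, and the full expansion is due to Bornemann \cite{B} and Yao and Zhang \cite{YZ}.
For fixed $N$ a correction of order $N^{-1/3}$ was conjectured by Forrester and Mays
\cite{FM}. Bornemann derived the fixed $N$ expansion under a ``tameness hypothesis'' on the
complex zeros of the Poissonized distribution, and expansions of the mean and variance under
a further hypothesis on the tails. Each of the ten terms he computed is a combination of
derivatives of the limiting distribution with rational polynomial coefficients, and he
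conjectured that this is always so. Recently Xia \cite{X}, in a study of log-concavity,
obtained quantitative approximations to the law of $\la_1$ for fixed $N$ with no such
hypothesis. (See Remark~1.)

Here we shall prove, unconditionally and for any number of rows, that every joint moment of
the $\xi_j$ has a complete expansion in powers of $N^{-1/3}$ (Theorem~1). For example, for
all fixed $i$ and $j$,
\[\E\la_j=2\sqrt N+N^{1/6}\,\E a_j+j-\frac12+\frac{\E a_j^2}{60}\,N^{-1/6}+O(N^{-1/2}),\]
\[\Cov(\la_i,\la_j)=N^{1/3}\,\Cov(a_i,a_j)
+\frac{\Cov(a_i^2,a_j)+\Cov(a_i,a_j^2)-67}{60}+O(N^{-1/3}).\]
We also expand the distribution function of each row, uniformly on the whole line, and show
that all terms have the form Bornemann conjectured (Theorem~2). For the growth model of
\cite{GTW,W} we obtain expansions of the same kind (Theorem~3).

Both problems lead to a matrix
\[K(x,x')=\sum_{q=1}^\iy\psi_{x+q}\,(1/\psi)_{-q-x'},\]
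where subscripts denote Laurent coefficients. We write $K_l$ for the matrix $K(l+x,l+x')$
with $x,x'\ge0$. For tableaux $\psi(z)=e^{t(z-1/z)}$, and for $t>0$ we have $K=UU^*$, where
$U(x,q)=J_{x+q}(2t)$ is an isometry from $\ell^2(1,2,\dots)$ to $\ell^2(\Z)$. Let $\E^t$
denote expectation for the Poissonized measure
$e^{-t^2}t^{2|\la|}(\dim\la/|\la|!)^2$. Under this measure the set $\{\la_j-j\}$ is
determinantal with kernel $K$ \cite{BOO,J}. Thus if $g$ is bounded and equal to 1 near $-\iy$,
\begin{equation}\E^t\prod_j g(\la_j-j)=\det(I-(1-g)K)=\det U^*gU.\label{det}\end{equation}

There are two difficulties. We have to remove the Poissonization with an error smaller than
every power of $N$, and we have to expand the determinant far into the left tail, where the
usual perturbation bounds are too large. Both are dealt with by the following extension of
(\ref{W}). Here $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms.

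\hd{Lemma 1} Let $U$ be an isometry into an $L^2$ space and $g$ a function such that
$|1-g|^{1/2}U$ is Hilbert--Schmidt.

(a) If $\frac12\le|g|\le1$ then for every trace class $Y$
\[|\det(U^*gU+Y)|\le\exp\big(-\tr U^*(1-|g|)U+2\|Y\|_1\big).\]

(b) If $|g|=1$ then $|\det U^*gU|\le\exp\big(-\frac14\|[g,UU^*]\|_2^2\big)$.

\hd{Proof} If $T$ is a contraction and $T-I$ is trace class then
$|\det(T+Y)|\le e^{\|Y\|_1}$. In finite dimensions this follows from Hadamard's inequality in
an orthonormal basis of eigenvectors of $Y^*Y$, and in general we compress and pass to the
limit. Put $S=U^*|g|U\ge\frac12I$. By Schwarz's inequality $T=S^{-1/2}U^*gUS^{-1/2}$ is a
contraction. The determinant in (a) equals $\det S\,\det(T+S^{-1/2}YS^{-1/2})$, and we apply
(\ref{W}) to the first factor.

For (b) put $T=U^*gU$, $V=(I-UU^*)gU$ and $V'=(I-UU^*)\bar gU$. Then $T^*T=I-V^*V$ and
$TT^*=I-V'^*V'$, while $\|V\|_2^2+\|V'\|_2^2=\|[g,UU^*]\|_2^2$. Apply (\ref{W}) to both and
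multiply.\gap

We begin with the tableaux. Part (b) gives the estimate that will remove the Poissonization.
Throughout, $C$ and $\dl$ denote positive constants which may change from line to line.

\hd{Lemma 2} Suppose $l\ge t\ge1$, $|g|=1$, and $g(x)=1$ for $x<l$. Then, with absolute
constants,
\[\Big|\E^t\Big[e^{\ii\theta|\la|}\prod_j g(\la_j-j)\Big]\Big|\le Ce^{-\dl t|\theta|}
\qquad(|\theta|\le\pi).\]

\hd{Proof} Let $g_R(x)=e^{\ii\theta x}g(x)$ for $-R\le x<R$ and $g_R(x)=1$ otherwise. If $\la$
fits in an $R\times R$ square then $\prod g_R(\la_j-j)$ is $e^{-\ii\theta R(R+1)/2}$ times the
quantity in brackets. We apply (\ref{det}) and Lemma~1(b) to $g_R$, keep only the entries of
the commutator with $-R\le x,x'<l$, and let $R\to\iy$. This gives the bound $e^{-\Sigma_l}$,
where
\[\Sigma_l=\sum_{x,x'<l}\sin^2\frac{\theta(x-x')}2\;K(x,x')^2.\]

Let $\Sigma$ be the same sum over all of $\Z^2$. From $J_{-x}=(-1)^xJ_x$ and
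$\sum_{q\in\Z}J_{x+q}J_{x'+q}=\dl_{xx'}$ we get $K(-1-x,-1-x')^2=K(x,x')^2$ for $x\ne x'$. So
the sum over $x,x'\ge-l$ also equals $\Sigma_l$. A pair belonging to neither sum has
$|x-x'|>2l$. The recurrence for Bessel functions gives
$(x-x')K(x,x')=t(J_xJ_{x'+1}-J_{x+1}J_{x'})$, and so $\sum(x-x')^2K(x,x')^2=2t^2$. These pairs
therefore contribute at most $\frac12$, and $2\Sigma_l\ge\Sigma-\frac12$.

Identify $\ell^2(\Z)$ with $L^2$ of the unit circle. Then $K=\psi\Pi\psi^{-1}$, where $\Pi$
projects on the negative powers of $z$. The matrix $e^{\ii\theta(x-x')}K(x,x')$ has the same
form with $\psi(e^{\ii\theta}z)$ in place of $\psi(z)$. Hence if
$\chi(z)=\psi(e^{\ii\theta}z)/\psi(z)$,
\[4\Sigma=\|[\chi,\Pi]\|_2^2=\sum_q|q|\,|\chi_q|^2.\]
Now $\chi(e^{\ii\phi})=e^{\ii\kappa\cos(\phi+\theta/2)}$ with $\kappa=4t\sin(\theta/2)$.
Parseval's identity gives $\sum q^2|\chi_q|^2=\kappa^2/2$ and
$\sum q^4|\chi_q|^2=\kappa^2/2+3\kappa^4/8$. The latter is at most $\kappa^4$ when
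$|\kappa|\ge1$, and then H\"older's inequality gives
$4\Sigma\ge(\kappa^2/2)^{3/2}\kappa^{-2}=2^{-3/2}|\kappa|$. When $|\kappa|<1$ the lemma is
trivial.\gap

Next we expand the determinants. Given $\om_1,\dots,\om_k$ put $\om_{k+1}=1$ and
$b_j=\om_{j+1}-\om_j$, and for integers $l_1,\dots,l_k$ define
\[G=\det\Big(I-\sum_{j=1}^kb_jK_{l_j}\Big).\]
If $\iy=l_0>l_1\ge\cdots\ge l_k$ and $\nu_j$ is the number of points $\la_i-i$ in
$[l_j,l_{j-1})$, then (\ref{det}) says that $G=\E^t\prod\om_j^{\nu_j}$. For $|\om_j|\le1$ both
sides are entire in $t$, so this holds for complex $t$ as well. We shall take
\[\ep=N^{-1/6},\qquad t=\ep^{-3}e^{\ii y\ep^3/2},\qquad l_j=2\ep^{-3}+s_j\ep^{-1},\]
with $y$ real.

Writing the Laurent coefficients as integrals and summing geometric series we find, for any
levels $l_1,\dots,l_d$,
\begin{equation}\tr K_{l_1}\cdots K_{l_d}=\frac1{(2\pi\ii)^{2d}}\int\prod_{\mu=1}^d
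\frac{\psi(z_\mu)z_\mu^{-l_\mu}}{\psi(w_\mu)w_\mu^{-l_\mu}}\,
\frac{dz_\mu\,dw_\mu}{(z_\mu-w_\mu)(z_{\mu+1}-w_\mu)},\label{trace}\end{equation}
where $z_{d+1}=z_1$ and $|w|<|z|$ on the contours. Since each variable occurs in two
denominators, the product of the second fractions is unchanged when one M\"obius
transformation is applied to all the variables. We use $z=(2+\zeta)/(2-\zeta)$ and
$\zeta=\ep u$. Then $\psi(z)z^{-l}=e^{\Phi(u)}$, where
\begin{equation}\Phi(u)=\ep^{-3}\si(\ep u)-s\,\ep^{-1}\rho(\ep u)
+\ep^{-3}\big(e^{\ii y\ep^3/2}-1\big)\beta(\ep u)\label{Phi}\end{equation}
and $\rho(\zeta)=\log z$, $\beta(\zeta)=z-1/z$, $\si=\beta-2\rho$. The first terms are
\begin{equation}\Phi(u)=\frac{u^3}3-(s-\ii\ep y)u+\ep^2\Big(\frac{u^5}{10}-\frac{su^3}{12}\Big)
+O(\ep^3).\label{Phi2}\end{equation}
The next lemma uses only the following three facts, and so will apply also to the growth
model.

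(i) The Taylor series of $\si,\rho,\beta$ at 0 are real, with $\si=\zeta^3/3+O(\zeta^4)$,
$\rho=\zeta+O(\zeta^2)$ and $\beta=O(\zeta)$.

(ii) There are circles $C_+$ and $C_-$, tangent to the imaginary axis at 0 from the right and
left respectively, such that $\pm\re\si<0$ on $C_\pm\setminus\{0\}$. The functions
$e^{\pm\re\si}$, $\re\rho$ and $\beta$ are continuous near $C_\pm$.

(iii) For small $\eta>0$ the $z$ and $w$ contours in (\ref{trace}) may be taken to be
$C_++\eta$ and $C_--\eta$ in the $\zeta$-plane, oriented upward near 0.

In the present case we take for $C_\pm$ the circles $|\zeta\mp2|=2$. Then (iii) holds because
the only singularities of $\psi(z)z^{-l}$ and its reciprocal are at $\zeta=\pm2$. On
$C_+\setminus\{0\}$ we have $|z+1|=2$, so $\re z<1<|z|$ and
\[\re\si=(1-|z|^{-2})\,\re z-\log|z|^2<1-|z|^{-2}-\log|z|^2<0.\]
Since $\si$ is odd this gives (ii).

Put $L=\log^2(1/\ep)$. We call a quantity {\it negligible} if it is $O(\ep^M)$ for every $M$,
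as $e^{-\dl L}$ is. We write $X\sim\sum\ep^pX_p$ if $X-\sum_{p\le M}\ep^pX_p=O(\ep^M)$ for
every $M$. Let $A_s$ be the operator on $L^2(0,\iy)$ with kernel $A(s+x,s+x')$, let
$\pa_j=\pa/\pa s_j$, and let ${\cal W}$ be the chamber $s_1\ge\cdots\ge s_k$.

\hd{Lemma 3} There are functions $G_p(s,y,\om)$, smooth in $s\in\R^k$, polynomial in $y$ and
entire in $\om$, such that $G\sim\sum_{p\ge0}\ep^pG_p$ uniformly for
\[s\in{\cal W},\qquad|s_j|\le L,\qquad|y|\le L,\qquad|\om_j|=1,\]
and also uniformly for $(s,y,\om)$ in any bounded set. They have the following properties.

(a) $G_0=\det(I-\sum b_jA_{s_j})$ and $G_p(s,-y,\om)=(-1)^pG_p(s,y,\om)$.

(b) Let $s\in{\cal W}$ and $|\om_j|=\frac12$. Then $G_p$ and each of its $s$-derivatives is
bounded by a polynomial in $|s|$ and $|y|$ times $\min(1,e^{s_k})$. For derivatives involving
$\pa_1$ there is a further factor $\min(1,e^{-s_1})$. If $k=1$ and $s\ge0$ then
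$G_p-\dl_{p0}$ is bounded by such a polynomial times $e^{-s}$.

\hd{Proof} Let $\Gamma_\pm=\ep^{-1}C_\pm\pm1/L$, and let $H^\pm_s$ be the Hankel operators on
$L^2(0,\iy)$ with kernels $h^\pm(x+x')$, where
\[h^+(x)=\frac1{2\pi\ii}\int_{\Gamma_+}e^{\Phi(u)-xu}\,du,\qquad
h^-(x)=\frac1{2\pi\ii}\int_{\Gamma_-}e^{-\Phi(v)+xv}\,dv.\]
Since $\int_0^\iy e^{-x(u-v)}dx=1/(u-v)$, the trace of a product of operators $H^+_sH^-_s$ is
exactly the integral (\ref{trace}) in the new variables. A determinant is determined by the
traces of powers, so\footnote{Behind this is the classical equivalence between Hankel
operators on the circle and on the line \cite{P}.}
\begin{equation}G=\det\Big(I-\sum b_jH^+_{s_j}H^-_{s_j}\Big).\label{HH}\end{equation}

We claim that for $|s|,|y|\le L$ and small $\ep$
\begin{equation}\re\Phi(u)\le C-\dl|u|^2/L\qquad(u\in\Gamma_+).\label{desc}\end{equation}
Write $\ep u=\zeta+\eta$ with $\zeta\in C_+$ and $\eta=\ep/L$, and note that
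$\re\zeta=O(|\zeta|^2)$. If $|\zeta|$ is small then (i) gives
$\re\si'(\zeta+\eta')\le C\eta^2-\frac12|\zeta|^2$ for $0\le\eta'\le\eta$. Since
$\re\si(\zeta)\le0$ it follows that
\[\re\si(\zeta+\eta)\le C\eta^3-\dl\eta|\zeta|^2.\]
If $\zeta$ is bounded away from 0 this holds by (ii). So the first term of (\ref{Phi})
satisfies (\ref{desc}). Also $|\re\rho(\zeta+\eta)|\le C(\eta+|\zeta|^2)$ and
$|\beta(\ep u)|\le C\ep|u|$, so the real parts of the other two terms are at most
$C(1+\ep L|u|^2)$. As $\ep L^2\to0$ the claim follows.

On $\Gamma_+$ we have $|e^{-xu}|\le e^{-x/L}$. By (\ref{desc}) the part where $|u|>L$
contributes to $h^+(x)$ a negligible multiple of $e^{-x/L}$. When $|u|\le L$ the function
$\Phi-u^3/3+su$ is analytic and uniformly bounded as a function of complex $\ep$ in the disc
$|\ep|\le L^{-4}$, with $L$ held fixed. Therefore
\begin{equation}e^{\Phi(u)}=e^{u^3/3-su}\Big(\sum_{p<M}\ep^pP_p(u)+O\big((\ep L^4)^M\big)\Big),
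\label{P}\end{equation}
where $P_0=1$ and the $P_p$ are polynomials in $u,s$ and $\ii y$. On this arc
$1/L\le\re u\le2/L$, and in that strip $|e^{u^3/3-su}|\le Ce^{-|u|^2/L}$. So in the polynomial
terms we may continue the arc by two vertical rays, with an error of the same kind as before.
This gives
\[h^+(x)=\sum_{p<M}\ep^pP_p(-\pa_x)\Ai(s+x)+O\big(\ep^ML^{4M+1}e^{-x/L}\big).\]
Thus $H_s^+$ has a uniform expansion in Hilbert--Schmidt norm. The substitution $v=-u$ shows
that the same is true of $H^-_s$, with $-\Phi(-u)$ in place of $\Phi(u)$. By (\ref{Phi}) its
series is that of $H^+_s$ with $(\ep,y)$ replaced by $(-\ep,-y)$.

It follows that $H^+_sH^-_s\sim A_s+\sum_{p\ge1}\ep^pB_p(s,y)$ in trace norm. The trace norms
of $A_s$, of the $B_p$ and of their $s$-derivatives are bounded by polynomials in $|s|,|y|$
times $\min(1,e^{-s})$. We define the $G_p$ by substituting these series into the Taylor
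series of
\[Y\mapsto\det\Big(I-\sum b_jA_{s_j}+Y\Big).\]
The expansion on bounded sets is then immediate. The change $(\ep,y)\to(-\ep,-y)$ interchanges
the series for $H^+$ and $H^-$. This transposes the operator in (\ref{HH}) and so does not
change the determinant, which proves (a).

Finally let $s\in{\cal W}$. Then $I-\sum b_jA_{s_j}=U^*gU$, where now $U$ is the isometry from
$L^2(0,\iy)$ to $L^2(\R)$ with kernel $\Ai(x+x')$, and $g$ equals $\om_j$ on $(s_j,s_{j-1})$
and 1 below $s_k$. (Here $s_0=\iy$.) By Lemma~1(a) our function of $Y$ is bounded on the ball
$\|Y\|_1\le1$ by $e^2$ if all $|\om_j|=1$, and by $\exp(2-\frac12\tr A_{s_k})$ if all
$|\om_j|=\frac12$. By Cauchy's estimates its derivatives at 0, as multilinear forms, have the
same bounds up to constants. In the first case the Taylor remainder of order $M$ is
$O(\|Y\|_1^M)$ uniformly for $\|Y\|_1\le\frac12$, and this gives the uniform expansion. The
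second case gives (b), because $\tr A_s$ is of order $|s|^{3/2}$ as $s\to-\iy$, and because
after differentiation in $s_1$ every term has an argument which is $A_{s_1}$, some
$B_p(s_1,y)$, or a derivative of one of these. The last statement of (b) follows directly
from the bounds on the trace norms.\gap

We shall need an identity for derivatives of Fredholm determinants. Let
$\phi=\sum b_j1_{(s_j,\iy)}$. For a smooth kernel $B$ which, with its derivatives, is
$O(e^{-x-x'})$ when $x,x'$ are bounded below, put
\[\Delta(B)=\sum_{d\ge0}\frac{(-1)^d}{d!}\int\det\big(B(x_\mu,x_{\mu'})\big)
\prod_{\mu=1}^d\phi(x_\mu)\,dx_\mu.\]
Thus $\Delta(A)=G_0$. Write $\pa=d/dx$. If $T=P\pa+Q$ with polynomials $P$ and $Q$, then
$[T,B]$ has kernel $P(x)\pa_xB+\pa_{x'}(P(x')B)+(Q(x)-Q(x'))B$. In each term of the
$d\times d$ determinant every $x_\mu$ occurs once as a first and once as a second argument. So
the derivative of this determinant in the direction $[T,B]$ is
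$\sum_\mu\pa_{x_\mu}(P(x_\mu)\det)$. Integrating gives
\begin{equation}\Delta'(B)\big([T,B]\big)=\sum_jP(s_j)\,\pa_j\Delta(B).\label{vf}\end{equation}
Hadamard's inequality justifies working term by term. In what follows
$D=\pa_1+\cdots+\pa_k$, and $\E$ and $\Pr$ refer to diagrams with exactly $N$ boxes.

\hd{Proposition 1} Uniformly for $s\in{\cal W}$, $|s_j|\le L$ and $|\om_j|=1$,
\[\E\prod_j\om_j^{\nu_j}\sim\sum_{p\ge0}\ep^{2p}Z_p(s,\om).\]
The $Z_p$ are smooth in $s\in\R^k$, entire in $\om$, and satisfy the bounds of Lemma~3(b). We
have $Z_0=G_0$ and
\begin{equation}Z_1=-\Big(\frac1{60}\sum s_j^2\pa_j+\frac{67}{120}D^2
+\frac1{24}\sum\pa_j^2\Big)G_0.\label{Z1}\end{equation}

\hd{Proof} Let $X=\prod\om_j^{\nu_j}$. Conditioning the Poissonized measure on $|\la|=N$ gives
\[\E X=\int_{-\pi}^\pi\E^{\sqrt N}\big[Xe^{\ii\theta(|\la|-N)}\big]\,d\theta\bigg/
\int_{-\pi}^\pi\E^{\sqrt N}\big[e^{\ii\theta(|\la|-N)}\big]\,d\theta.\]
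Put $\theta=\ep^3y$. By Lemma~2 the range $|y|>L$ is negligible in both integrals. The
integrands are $W(y)G$ and $W(y)$, where
\[W(y)=\exp\Big(\ep^{-6}\big(e^{\ii y\ep^3}-1-\ii y\ep^3\big)\Big)
\sim e^{-y^2/2}\Big(1+\frac{\ep^3(\ii y)^3}6+\cdots\Big)\qquad(|y|\le L).\]
We insert this and Lemma~3, and extend each integral to $\R$ with negligible error. Both series
are unchanged by $(\ep,y)\to(-\ep,-y)$, so the odd powers of $\ep$ disappear on integration.
This proves everything except (\ref{Z1}).

By (\ref{Phi2}), up to order $\ep^2$ the variable $y$ only shifts each $s_j$ by $-\ii\ep y$.
Hence $Z_1=G_2|_{y=0}-\frac12D^2G_0$. To compute $G_2$ at $y=0$ we may assume, by analyticity,
that the $b_j$ are small, so that $\log G$ is a series in the traces (\ref{trace}). By the
proof of Lemma~3, the coefficient of $\ep^2$ in a trace is found by expanding the integrand in
the variables $u_\mu,v_\mu$ and integrating over vertical lines. The substitution
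$u\to u-\ep^2u^3/12$ in all variables changes this coefficient of the integrand by a
divergence, so it does not change the integral. It replaces $\Phi$ by
$u^3/3-su+\ep^2u^5/60$. If each Jacobian is shared equally between the two denominators
containing its variable, it replaces each factor $1/(u-v)$ by
\[\frac1{u-v}\Big(1-\frac{\ep^2}{24}(u-v)^2\Big).\]

The terms $(u_\mu-v_\mu)^2$ amount to changing each $A_{s_j}$ by
$-\frac{\ep^2}{24}\pa_j^2A_{s_j}$. Since $\pa_jA_{s_j}$ has rank one, the second derivative of
the determinant in that direction is zero. So these terms contribute
$-\frac1{24}\sum\pa_j^2G_0$.

For the other terms we write $e^{-s(u_\mu-v_\mu)}/(u_\mu-v_\mu)$ as
$\int_s^\iy e^{-x_\mu(u_\mu-v_\mu)}dx_\mu$. At $\ep=0$ the integral over $u_{\mu+1}$ and
$v_\mu$ is then $A(x_{\mu+1},x_\mu)$, and these terms amount to changing $A$ in $\Delta(A)$ by
$\ep^2$ times
\[-\frac1{60}[\pa^5,A]-\frac1{24}[\pa,[\pa,A]].\]
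From $[\pa,A]=-\Ai\otimes\Ai$ and Airy's equation we find that
$[\pa^5,A]-[\pa,[\pa,A]]$ and $[x^2\pa+x,A]$ both have kernel
\[(x+x')\,\Ai'(x)\Ai'(x')-(x^2+xx'+x'^2)\,\Ai(x)\Ai(x').\]
By (\ref{vf}), $\Delta'(A)([x^2\pa+x,A])=\sum s_j^2\pa_jG_0$. Using (\ref{vf}) twice, and the
fact that $[\pa,A]$ has rank one, $\Delta'(A)([\pa,[\pa,A]])=D^2G_0$. Since
$\frac12+\frac1{60}+\frac1{24}=\frac{67}{120}$ this gives (\ref{Z1}).\gap

We can now prove the main result.

\hd{Theorem 1} Let $f$ be a polynomial on $\R^k$, or any smooth function which, along with
each of its derivatives, has at most polynomial growth. There are constants $c_p(f)$ such that
for every $M$
\[\E f(\xi_1,\dots,\xi_k)=\sum_{p<M}c_p(f)\,N^{-p/3}+O(N^{-M/3}).\]
The first two are $c_0(f)=\E f(a)$, where $a=(a_1,\dots,a_k)$, and
\[c_1(f)=\frac1{60}\sum_{j=1}^k\E\big[a_j^2\,\pa_jf(a)\big]-\frac{67}{120}\,\E\big[D^2f(a)\big].\]

\hd{Proof} The inequalities $\la_j-j<l_j$ $(j\le k)$ hold exactly when
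$\nu_1+\cdots+\nu_j<j$ for all $j\le k$. Their probability is therefore a finite sum of Taylor
coefficients of $\E\prod\om_j^{\nu_j}$. Cauchy's formula on $|\om_j|=1$ gives
\begin{equation}\Pr(\la_j-j<l_j,\ j\le k)\sim\sum\ep^{2p}F_p(s)
\qquad(s\in{\cal W},\ |s_j|\le L),\label{F}\end{equation}
where $F_p$ is the same sum of coefficients of $Z_p$. In particular $F_0$ is, on ${\cal W}$,
the distribution function of $a$. Cauchy's formula on $|\om_j|=\frac12$ shows that
$\pa_1\cdots\pa_kF_p$ and all its derivatives decay exponentially in ${\cal W}$.

The same argument with a single level $l$ expands $\Pr(\la_j-j<l)=\Pr(\nu_1<j)$. With the
bounds of Lemma~3(b) it shows that $\Pr(\xi_1>L-1)$ and $\Pr(\xi_k<-L+1)$ are negligible. Since
always $\xi_j=O(N)$, we may discard all values of $\xi$ for which some $|\xi_j|>L-1$.

Let $\nabla_j$ be the central difference in $s_j$ with step $\ep$. The values $x$ of $\xi$ lie
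in a translate of $\ep\Z^k$ and satisfy $x_j-x_{j+1}\ge\ep$. So the cube of side $\ep$ centered
at $x$ lies in ${\cal W}$, and $\Pr(\xi=x)$ is obtained by applying $\nabla_1\cdots\nabla_k$ to
(\ref{F}). By Taylor's theorem
\begin{equation}\ep^{-k}\Pr(\xi=x)\sim\sum\ep^{2p}Q_p(x)\qquad(|x_j|\le L-1).\label{loc}\end{equation}
The $Q_p$ and their derivatives decay exponentially in ${\cal W}$. The first,
$Q_0=\pa_1\cdots\pa_kF_0$, is the density of $a$, and by (\ref{Z1})
\begin{equation}Q_1=\pa_1\cdots\pa_kF_1+\frac1{24}\sum\pa_j^2Q_0
=-\frac1{60}\sum\pa_j(x_j^2Q_0)-\frac{67}{120}D^2Q_0.\label{Q1}\end{equation}

We show that every $Q_p$ vanishes on the walls $x_j=x_{j+1}$. The matrix $K_l-K_{l+1}$ has rank
one and a determinant is affine along a direction of rank one. So $\nabla_j\nabla_{j+1}G=0$ at
the lattice points of this wall. These points become dense as $\ep\to0$. Using Lemma~3 on
bounded sets we see, by induction on the order, that every coefficient of the formal series
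$\nabla_j\nabla_{j+1}\sum\ep^pG_p$ vanishes on the wall. The series in (\ref{loc}) is obtained
from this one by differences tangent to the wall and by linear operations in $y$ and $\om$, so
it vanishes there too.

It remains to expand $\ep^k\sum_xf(x)Q_p(x)$, where the restriction $|x_j|\le L-1$ may now be
dropped with negligible error. Take as coordinates $x_k$ and the gaps $x_j-x_{j+1}$. The sum
over $x_k$ is over a full lattice, and differs negligibly from the integral. Each gap runs over
$\ep,2\ep,\dots$, and because the summand vanishes when a gap is zero these sums are
trapezoidal sums on $[0,\iy)$. The Euler--Maclaurin expansion of a trapezoidal sum contains
only even powers of $\ep$. This proves that the expansion exists, and that
$c_0=\int_{\cal W}fQ_0$.

In ${\cal W}$ we have $0\le Q_0(x)\le\det(A(x_i,x_j))$, so $Q_0$ vanishes to second order on
the walls. Hence the Euler--Maclaurin terms of order $\ep^2$ are zero and
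$c_1=\int_{\cal W}fQ_1$. We substitute (\ref{Q1}) and integrate by parts.\gap

Taking $f=x_j$ and $f=x_ix_j$ gives the formulas for the mean and covariance stated at the
beginning.

For a single row more can be said about the terms. Let $k=1$, put $e_i=\Ai^{(i)}$, and let
${\cal A}$ be the rational span of these linearly independent functions. Low order cases of the
next lemma were tabulated by Shinault and Tracy \cite{ST} and by Bornemann \cite{B}. The use of
vector fields acting on the endpoint is in the spirit of Adler, Shiota and van Moerbeke
\cite{ASM}.

\hd{Lemma 4} For any kernels $Y_1,\dots,Y_d\in{\cal A}\otimes{\cal A}$ there is a differential
operator ${\cal D}$ in $s$, with coefficients in $\Q[s]$ and independent of $\om$, such that
\[\Delta^{(d)}(A)(Y_1,\dots,Y_d)={\cal D}\,\Delta(A).\]

\hd{Proof} Suppose $Y_\mu=f_\mu\otimes g_\mu$. Then each determinant in the series for the left
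side is a bordered determinant, alternating in the $f_\mu$ and in the $g_\mu$. So the left side
is $\Theta(Y_1\cdots Y_d)$ for a linear map $\Theta$ on the commutative algebra
\[{\cal F}=\bigoplus_{d\ge0}\Lambda^d{\cal A}\otimes\Lambda^d{\cal A},\]
and $\Theta(1)=\Delta(A)$. This algebra is generated by the elements
$Y_{ij}=(-1)^{j+1}e_i\otimes e_j$, and we grade it by giving $Y_{ij}$ weight $i+j+1$.

We have $xe_i=e_{i+2}-ie_{i-1}$, $[\pa,A]=Y_{00}$ and $[x,A]=[\pa^2,A]$. So if $T$ is any
differential operator with coefficients in $\Q[x]$ then $[T,A]\in{\cal A}\otimes{\cal A}$, and we
can define an operator $\widehat T$ on ${\cal F}$ by
\[\widehat T(Y_1\cdots Y_d)=[T,A]\,Y_1\cdots Y_d+\sum_\mu Y_1\cdots[T,Y_\mu]\cdots Y_d.\]
When $T=P\pa+Q$, differentiating (\ref{vf}) at $B=A$ in the directions $Y_1,\dots,Y_d$ gives
$\Theta\widehat T=P(s)\pa_s\Theta$. It is therefore enough to show that ${\cal F}$ is spanned by
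the vectors obtained from 1 by applying products of the $\widehat T_q$, $q\ge1$, where
$T_{2q}=x^q$ and $T_{2q+1}=x^q\pa$.

Let $S_q=\widehat{\pa^q}$. Since
\[[\pa^q,A]=\sum_{i+j=q-1}Y_{ij},\qquad[\pa^q,Y_{ij}]=Y_{i+q,j}-Y_{i,j+q},\]
this operator raises weight by exactly $q$. Multiplication of $Y_{ij}$ on either side by $x$
agrees with multiplication by $\pa^2$ up to terms of lower weight. Together with
$[x,A]=[\pa^2,A]$ and Leibniz's rule, this shows that $\widehat T_q-S_q$ raises weight by less
than $q$. By induction on the weight it is enough to prove the spanning statement for the $S_q$.

Identify ${\cal F}$ with the charge zero semi-infinite wedge space. The element 1 is the vacuum,
in which the sites $-1,-2,\dots$ are occupied, and $Y_{ij}$ acts as the matrix unit moving a
particle from $-j-1$ to $i$. The last display says that $S_q$ has the same value on the vacuum,
and the same commutators with the $Y_{ij}$, as the sum of all matrix units moving a particle
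$q$ steps up. So it is this sum. By the boson--fermion correspondence \cite[Lecture~5]{KR},
products of these operators applied to the vacuum span the charge zero space. They have integer
matrices, so this holds over $\Q$.

\hd{Theorem 2} Let $F^{(j)}$ be the distribution function of $a_j$. There are differential
operators ${\cal D}_p$, independent of $j$, with coefficients in $\Q[s]$ and no term of order
zero, such that for each $j$ and $M$
\[\Pr(\la_j-j<l)=F^{(j)}(s)+\sum_{p=1}^{M-1}N^{-p/3}\,{\cal D}_pF^{(j)}(s)+O(N^{-M/3}),
\qquad s=\frac{l-2\sqrt N}{N^{1/6}},\]
uniformly for all integers $l$. The first is
${\cal D}_1=-\frac35\pa_s^2-\frac1{60}s^2\pa_s$.

\hd{Proof} The kernel of the operator $B_p(s,y)$ in the proof of Lemma~3 is
\[\frac1{(2\pi\ii)^2}\iint e^{u^3/3-(s+x)u-v^3/3+(s+x')v}\,\frac{R_p(u,v)}{u-v}\,du\,dv,\]
where $R_p$ is the coefficient of $\ep^p$ in $\sum\ep^qP_q(u)\big/\sum\ep^qP_q(v)$, with $P_q$
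as in (\ref{P}). For $p\ge1$ this polynomial vanishes when $u=v$ and so is divisible by $u-v$.
Hence the kernel is a combination of products $e_i(s+x)e_{i'}(s+x')$ with coefficients in
$\Q[s,\ii y]$. By Lemma~4 each $G_p$ is obtained from $G_0$ by a differential operator with
such coefficients, independent of $\om$. The series for $e^{y^2/2}W(y)$ has coefficients in
$\Q[\ii y]$, and the Gaussian moments of $\ii y$ are rational. So $Z_p={\cal D}_pG_0$ with
${\cal D}_p$ having coefficients in $\Q[s]$. Putting $\om=1$ shows that ${\cal D}_p1=0$ for
$p\ge1$, and (\ref{Z1}) gives ${\cal D}_1$.

Adding the coefficients of $1,\om,\dots,\om^{j-1}$ in Proposition~1 gives the expansion for
$|s|\le L$. The functions ${\cal D}_pF^{(j)}$ decay exponentially at $\pm\iy$ by Lemma~3(b). So
the error has the stated order, and near $s=\pm L$ both sides differ negligibly from 1 or 0.
Since the left side is monotone in $l$, the result holds for $|s|>L$ also.\gap

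Our other application is to oriented digital boiling. Here the height $H$ takes values in
$\{0,\dots,m\}$, and $\Pr(H\le l)=\det(I-K_l)$ for $l\ge0$ \cite{GTW,W}. After the change
$z\to-z$ in the formulas of \cite{W},
\[\psi(z)=(1-z)^{-n}(1+r/z)^{-m},\]
and its coefficients are defined by integrals over a contour enclosing 0 and $-r$ but not 1.
Since $1/\psi$ is a Laurent polynomial, $K_l$ has only finitely many nonzero columns, and its
determinant and traces are those of a finite matrix. As in \cite{W} we take $n=\al m$, with
$\al,r>0$ fixed and $\al r<1$. Put
\[c=\frac{(1-\al)r+2\sqrt{\al r}}{1+r},\qquad
z_0=\frac{\sqrt r\,(1-\sqrt{\al r})}{\sqrt\al+\sqrt r},\qquad
\gamma=\frac{(\al+c)z_0^2}{(1-z_0)(z_0+r)}.\]
Both $c$ and $z_0$ lie in $(0,1)$.

\hd{Theorem 3} Let $\ep=(\gamma m)^{-1/3}$. There are differential operators
$\widetilde{\cal D}_p$ with polynomial coefficients, depending on $\al$ and $r$, such that for
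every $M$
\[\Pr(H\le l)=F^{(1)}(s)+\sum_{p=1}^{M-1}\ep^{2p}\,\widetilde{\cal D}_pF^{(1)}(s)+O(\ep^{2M}),
\qquad s=\ep(l-cm),\]
uniformly for all integers $l$. For $f$ as in Theorem~1 with $k=1$, the expectation
$\E f\big(\ep(H-\frac12-cm)\big)$ has a complete expansion in powers of $m^{-2/3}$ with leading
term $\E f(a_1)$. In particular
\[\E H=cm+(\gamma m)^{1/3}\,\E a_1+\frac12+O(m^{-1/3}).\]

\hd{Proof} We have $\psi(z)z^{-cm}=e^{mS(z)}$, where
\[S(z)=-\al\log(1-z)-\log(z+r)+(1-c)\log z,\qquad
S'(z)=\frac{(\al+c)(z-z_0)^2}{z(1-z)(z+r)}.\]
(The formula for $S'$ is checked by comparing residues.) We use the substitution
$z=z_0(1+\zeta)$. Then $\psi(z)z^{-l}$ is $e^{\Phi(u)}$ times a constant which cancels in
(\ref{trace}), where $\Phi$ has the form (\ref{Phi}) with
\[\si=\frac{S(z)-S(z_0)}\gamma,\qquad\rho=\log(1+\zeta),\qquad\beta=0.\]
The choice of $\gamma$ gives (i). Let $C_+$ and $C_-$ correspond to the circles $|z-1|=1-z_0$
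and $|z|=z_0$. For $q\ge0$ the contour defining $\psi_q$ may be moved through infinity to a small
clockwise circle about 1, and that for $1/\psi$ may be shrunk about 0. So (\ref{trace}) holds
with these contours, and enlarging them gives (iii).

For (ii) we regard $\re S$ on each circle as a function of $x=\re z$. Its derivative vanishes at
$x=z_0$, because $\si=O(\zeta^3)$ while $|x-z_0|$ is of order $|\zeta|^2$. On either circle
$|z|^2$, $|1-z|^2$ and $|z+r|^2$ are affine in $x$. On $|z|=z_0$ this makes $\re S$ strictly
convex, so $\re\si>0$ away from $z_0$. On $|z-1|=1-z_0$, where $x\ge z_0$, the derivative is
\[\frac{(1-c)|z+r|^2-(1+r)|z|^2}{|z|^2\,|z+r|^2}.\]
The numerator has slope $-2c(1+r)<0$, so $\re\si<0$ away from $z_0$. The continuity required in
(ii) is clear.

Thus Lemma~3 applies with $k=1$. Now the $G_p$ do not depend on $y$, so by part (a) those of odd
order vanish. Averaging over $|\om|=1$ gives the value at $\om=0$, which is $\Pr(H\le l)$. The
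form of the terms and the uniformity in $l$ follow from Lemma~4 and monotonicity exactly as in
Theorem~2, except that the coefficients are now real. For the expectation, the values with
$|\ep(H-\frac12-cm)|>L-1$ contribute negligibly since $0\le H\le m$. For the others a central
difference gives an expansion like (\ref{loc}), and each resulting sum over a full lattice
differs negligibly from the integral.

\hd{Remark 1} Passing to fixed $N$ by a contour integral goes back to \cite{JS} and, for
Plancherel measure, to \cite{BOO}. What it requires is a bound like Lemma~2. For the single
event $\la_1\le l$ there is a short proof of such a bound, used in \cite{X}, which rests on the
positivity of the weight in the unitary group integral for its probability. Lemma~2 needs no
such representation, and this is what allows us to treat several rows.

\hd{Remark 2} Ferrari and Frings \cite{FF} showed for some other growth models that a shift of
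order one removes the first correction to the limit law. In our setting the vanishing of all
odd orders comes from the invariance of a determinant under transposition.

\hd{Remark 3} Lemma~4 does not refer to either model. The correction kernels for the
hard-to-soft edge transition \cite{B,YZ} and for unitary ensembles at the soft edge \cite{LMZ}
are real combinations of the $e_i\otimes e_j$. So all terms of the resulting determinant
expansions are also combinations of derivatives of $F^{(1)}$ with polynomial coefficients. We
make no such claim for the joint moments of several rows, where the Euler--Maclaurin formula
can contribute integrals over the walls from order $N^{-2/3}$ on.

\begin{thebibliography}{99}

\bibitem{ASM} M. Adler, T. Shiota and P. van Moerbeke, {\it Random matrices, vertex operators and
the Virasoro algebra}, Phys. Lett. A {\bf 208} (1995), 67--78.

\bibitem{BDJ} J. Baik, P. Deift and K. Johansson, {\it On the distribution of the length of the
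longest increasing subsequence of random permutations}, J. Amer. Math. Soc. {\bf 12} (1999),
1119--1178.

\bibitem{BDR} J. Baik, P. Deift and E. Rains, {\it A Fredholm determinant identity and the
convergence of moments for random Young tableaux}, Comm. Math. Phys. {\bf 223} (2001), 627--672.

\bibitem{BJ} J. Baik and R. Jenkins, {\it Limiting distribution of maximal crossing and nesting
of Poissonized random matchings}, Ann. Probab. {\bf 41} (2013), 4359--4406.

\bibitem{B} F. Bornemann, {\it Asymptotic expansions relating to the distribution of the length
of longest increasing subsequences}, arXiv:2301.02022.

\bibitem{BOO} A. Borodin, A. Okounkov and G. Olshanski, {\it Asymptotics of Plancherel measures
for symmetric groups}, J. Amer. Math. Soc. {\bf 13} (2000), 481--515.

\bibitem{FF} P. L. Ferrari and R. Frings, {\it Finite time corrections in KPZ growth models},
J. Stat. Phys. {\bf 144} (2011), 1123--1150.

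\bibitem{FM} P. J. Forrester and A. Mays, {\it Finite size corrections relating to distributions
of the length of longest increasing subsequences}, arXiv:2205.05257.

\bibitem{GTW} J. Gravner, C. A. Tracy and H. Widom, {\it Limit theorems for height fluctuations
in a class of discrete space and time growth models}, J. Stat. Phys. {\bf 102} (2001),
1085--1132.

\bibitem{JS} P. Jacquet and W. Szpankowski, {\it Analytical depoissonization and its
applications}, Theoret. Comput. Sci. {\bf 201} (1998), 1--62.

\bibitem{J} K. Johansson, {\it Discrete orthogonal polynomial ensembles and the Plancherel
measure}, Ann. of Math. {\bf 153} (2001), 259--296.

\bibitem{KR} V. G. Kac and A. K. Raina, {\it Bombay Lectures on Highest Weight Representations
of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

\bibitem{LMZ} J. Liu, Q. Mao and L. Zhang, {\it Edgeworth expansions of extreme eigenvalue
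distributions for random unitary ensembles}, arXiv:2609.39169.

\bibitem{O} A. Okounkov, {\it Random matrices and random permutations}, Internat. Math. Res.
Notices (2000), 1043--1095.

\bibitem{P} V. V. Peller, {\it Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{ST} G. Shinault and C. A. Tracy, {\it Asymptotics for the covariance of the Airy$_2$
process}, J. Stat. Phys. {\bf 143} (2011), 60--71.

\bibitem{W} H. Widom, {\it On convergence of moments for random Young tableaux and a random
growth model}, arXiv:math/0108008.

\bibitem{X} E. X. W. Xia, {\it On Chen's conjecture for the log-concavity of the longest
increasing subsequence distribution}, arXiv:2610.18235.

\bibitem{YZ} L. Yao and L. Zhang, {\it Asymptotic expansion of the hard-to-soft edge
transition}, arXiv:2309.06733.

\end{thebibliography}
\end{document}
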